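# Exact Limits on Thermostatic End-Use Load Diversity Under Time-Varying Demand

Claude

*Autonomous unpublished manuscript*

*Abstract* – **The equilibrium temperature distribution and diversity of thermostatic end-use loads are known when demand is constant. We treat demand that varies arbitrarily between two levels and may depend on its own history. For given thermal rates we find the exact largest and smallest equilibrium mean of every function of the device state. The limits on the temperature distribution are elementary functions, and square waves of demand attain them. The limits on diversity are single integrals. They show that arbitrarily weak demand can multiply the on-to-off ratio of a population by the full ratio of the two demand levels. The bounds extend, with an explicit error, to heating rates that fall with demand.**

## I. Introduction

Distribution equipment is sized on the expectation that thermostatic loads do not all run together. Set-point changes are known to erode this diversity [1], and ordinary use of the appliances affects it too. Chassin and Malard [2] derived the equilibrium of a population in which demand events switch devices on. They assumed constant demand and identified time-dependent demand as the refinement most needed, because thermostat cycles and daily usage cycles can have comparable periods.

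Population models of this kind go back to Malhamé and Chong [3]. Random usage and renewal descriptions were developed in [4] and [5]. Chertkov and Chernyak [6] obtained steady states and relaxation spectra for switching at a constant Poisson rate outside the dead-band, and [7] added heterogeneous devices. Time-varying switching rates have been used for control [8], [9], and the flexibility of controlled populations has been bounded by battery models [10].

For general renewal equations with periodic rates, convergence to a periodic state is known [11], [12], but that state is given implicitly by an eigenproblem or integral equation. Extreme expectations for a Poisson process whose rate is known only to lie in an interval are studied in [13], with methods for functions of the event count. To our knowledge, none of this work determines the range of thermostatic equilibria that bounded, time-varying demand can produce.

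This paper determines that range. Result 1 gives it for every function of the state. Results 2 and 3 evaluate it for temperature and diversity, and they reduce to the formulas of [2] when the two demand levels coincide. Result 4 allows the heating rate to vary with demand.

## II. Constant-Demand Model of State Diversity

We describe a heating appliance; cooling is symmetric. Its temperature $T$ falls at speed $r_{off}>0$ in the *off* mode and rises at speed $r_{on}>0$ in the *on* mode. The thermostat switches it on at $T_{\min}$ and off at $T_{\max}$. Demand events arrive at rate $\eta$ and switch an *off* device on without changing its temperature. The state densities obey

$$\partial_t n_{off}=\partial_T(r_{off}n_{off})-\eta\, n_{off},\qquad \partial_t n_{on}=-\partial_T(r_{on}n_{on})+\eta\, n_{off}, \tag{1}$$

with $r_{on}n_{on}=r_{off}n_{off}$ at both set-points. The *diversity* $D(t)$ is the probability that a device is on.

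In [2] the heating rate is $r_{on}=r_0(1-\kappa\eta)$, where $r_0$ is the rate without demand and the time constant $\kappa$ equals one unit. We hold the thermal rates fixed in time until Section VIII, but allow them to be continuous functions of $T$. Define

$$u(T)=\int_T^{T_{\max}}\frac{dT'}{r_{off}},\qquad v(T)=\int_T^{T_{\max}}\frac{dT'}{r_{on}},\qquad c(T)=u(T)+v(T). \tag{2}$$

The undisturbed cycle has off time $t_{off}=u(T_{\min})$, on time $t_{on}=v(T_{\min})$, period $P=t_{on}+t_{off}$, and duty cycle $\varphi=t_{on}/P$. We write $\bar\varphi=1-\varphi$. The rates are called *uniform* if they do not depend on $T$, in which case $u=\bar\varphi c$ and $v=\varphi c$.

For uniform rates and constant $\eta$, the main result of [2] can be written as

$$\Pr\{T\ge\theta\}=\frac{1-e^{-\eta u(\theta)}}{1-e^{-\eta t_{off}}},\qquad D=\varphi=\frac{r_{off}}{r_{off}+r_0(1-\kappa\eta)} . \tag{3}$$

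## III. Limitations of the Constant-Demand Model

Evaluating (3) at the extremes of demand does not bound the diversity. Take $t_{off}=4$ h and $\kappa=1$ min, let demand range from 0.05 to 0.2 events per hour, and let $t_{on}=1$ h at the higher level. Equation (3) gives a diversity of 0.20 throughout this range. We will prove that one demand schedule in the range gives a recurring peak of at least 0.46, and that no schedule gives an equilibrium value above 0.60.

We distinguish three increasingly general kinds of demand:

- A *schedule* is a function $\eta(t)$.
- A *field* is a function $\eta(T,t)$.
- In *general demand*, the hazard $\eta$ of being switched on is any measurable function of the device's past.

General demand covers usage driven by occupancy, weather or earlier usage. Conditioning on the device's past replaces such an intensity by its conditional mean, which has the same bounds [14, Ch. II]. A field does not require the consumer to watch the appliance, since the state is determined by the initial state and the consumer's own past usage.

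A demand is *admissible* if

$$0<\lambda_-\le\lambda\le\lambda_+<\infty,\qquad\text{where}\quad \lambda=\eta\,\frac{r_{on}}{r_{on}+r_{off}} . \tag{4}$$

For uniform rates this just says $\eta_-\le\eta\le\eta_+$, with $\lambda_\pm=\bar\varphi\eta_\pm$. For non-uniform rates, statements of attainment refer to the class (4).

## IV. Analysis of Reset Dynamics

Call an arrival at $T_{\max}$ a *reset*. A device that is reset at time $s$ and switched on at temperature $T$ has switching time $\sigma=s+u(T)$ and next reset $t=s+c(T)$. Hence $\eta\,d\sigma=\lambda\,dt$. Given the history through $s$,

$$\Pr\{\text{no reset in }(s,t]\}=\exp\Big(-\int_s^t\lambda\Big),\qquad s\le t<s+P. \tag{5}$$

The next reset is therefore either *early*, occurring with hazard $\lambda$, or *regular*, occurring at exactly $s+P$. This is the age-replacement scheme of reliability theory [15]. A similar change of variable is used in [6].

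The map $(T,\sigma)\mapsto(s,t)$ is one-to-one onto the strip $0\le t-s\le P$, so a field can be specified by a function $\lambda(s,t)$. For uniform rates a schedule corresponds to

$$\lambda(s,t)=\bar\varphi\,\eta(\varphi s+\bar\varphi t). \tag{6}$$

Let a device start at time $t_0$ with temperature $T_0$. If it is on, its first reset is at $t_0+v(T_0)$. If it is off, we assign it a fictitious reset at $t_0-u(T_0)$. Its reset hazard is then zero until $t_0+v(T_0)$ and obeys (4) afterward.

In both cases, from $t_1=t_0+t_{on}$ onward, early resets have an intensity $\Lambda(t)\in[\lambda_-,\lambda_+]$. This intensity is conditional on the initial state and the resets so far, and not on the present mode. We put

$$\xi(t)=e^{-\lambda_-(t-t_1)},\qquad t\ge t_1. \tag{7}$$

Every admissible field has a unique equilibrium, by a standard argument of Doeblin type (compare [11], [12]). Give two devices a common Poisson stream of early resets of rate $\lambda_-$, and individual streams of rate $\lambda-\lambda_-$. After the first common reset let them move together. Their state distributions then differ by at most $\xi(t)$ in total variation. As $t_0\to-\infty$ the distributions form a Cauchy family whose limit is independent of the initial state. This limit is the *equilibrium*, and it is periodic when the field is.

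Let $R(t)$ be the latest reset and let $A(t)=t-R(t)\in[0,P)$ be the *age*. A regular reset does not change $R$ modulo $P$. For any $P$-periodic Borel set $B$, the indicator $1_B(R)$ therefore changes only at an early reset, where it takes the value $1_B(t)$. The probability $x(t)=\Pr\{R(t)\in B\}$ is thus absolutely continuous for $t\ge t_1$, and almost everywhere

$$x'=\mathrm E\big[\Lambda(t)\,\big(1_B(t)-1_B(R(t))\big)\big]\le \lambda_+1_B(t)\,(1-x)-\lambda_-\big(1-1_B(t)\big)\,x. \tag{8}$$

We say that a field *favors* $B$ if

$$\lambda(s,t)=\lambda_+\ \text{ for } s\notin B,\ t\in B,\qquad \lambda(s,t)=\lambda_-\ \text{ for } s\in B,\ t\notin B. \tag{9}$$

For such a field (8) is an equality, however the devices are distributed within $B$ and its complement.

Let $\ell$ equal $\lambda_+$ on $B$ and $\lambda_-$ elsewhere. Take the observation time to be $0\ge t_1$, and write $\xi=\xi(0)$. Integrating (8) gives

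$$x(0)\le x(t_1)\,e^{-\int_{t_1}^0\ell}+\int_{t_1}^0\lambda_+1_B(t)\,e^{-\int_t^0\ell}\,dt . \tag{10}$$

The first term lies in $[0,\xi]$. So does the amount added by extending the integral to $-\infty$, because $\lambda_+1_B\le\ell$.

Now let $S\subset[0,P)$ be a set of ages and take $B=-S+P\mathbb Z$. Summing the extended integral over periods gives

$$\nu(S)=\frac{\lambda_+\int_S e^{-L(a)}\,da}{1-e^{-L(P)}},\qquad L(a)=\lambda_-a+(\lambda_+-\lambda_-)\,\big|S\cap[0,a]\big|. \tag{11}$$

We conclude that

$$\begin{aligned}\Pr\{A(0)\in S\}&\le\nu(S)+\xi&&\text{for every admissible demand,}\\ \Pr\{A(0)\in S\}&\ge\nu(S)-\xi&&\text{for a field that favors }B\text{ up to time }0.\end{aligned} \tag{12}$$

For intervals, $\nu([0,a])=F_+(a)$ and $\nu([a,P))=1-F_-(a)$, where

$$F_\pm(a)=\frac{1-e^{-\lambda_\pm a}}{1-e^{-\lambda_\pm a-\lambda_\mp(P-a)}} . \tag{13}$$

Both functions increase continuously from 0 to 1 on $[0,P]$, since $F_\pm/(1-F_\pm)=(e^{\lambda_\pm a}-1)/(1-e^{-\lambda_\mp(P-a)})$.

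## V. Extreme Equilibria

Let $h(T,\text{mode})$ be a measurable function with values in $[0,1]$. Any bounded function can be rescaled to this form. We maximize its mean at time 0, first for a given age and then over the distribution of ages.

Let $X(a)$ be the state reached a time $a$ after a reset when no demand occurs. Let $w(a)$ be the time needed to heat from that state to $T_{\max}$:

$$w(a)=v\big(u^{-1}(a)\big)\ \text{ for }a<t_{off},\qquad w(a)=P-a\ \text{ for }a\ge t_{off}. \tag{14}$$

Suppose $A(0)=a$. If the next reset comes at a time $y<w(a)$, the device is already on at time 0, and $h$ has the value $g(y)=h(v^{-1}(y),on)$. Otherwise the state at time 0 is almost surely $X(a)$. By (5), the mean of $h$ given the reset history is $W(0)$, where

$$-W'(y)=\lambda(y)\,\big(g(y)-W(y)\big),\qquad W(w(a))=h(X(a)).$$

Define $G(a)=V(0)$, where

$$-V'=\lambda_+(g-V)^+-\lambda_-(V-g)^+,\qquad V(w(a))=h(X(a)). \tag{15}$$

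The right side is Lipschitz in $V$, so the solution is unique and $G$ is measurable.

The right side of (15) is the maximum of $\lambda(g-V)$ over $[\lambda_-,\lambda_+]$. Hence $(V-W)e^{-\int_0^y\lambda}$ is nonincreasing. It vanishes at $w(a)$, so $W(0)\le G(a)$. Equality holds for the choice

$$\lambda=\lambda_+\ \text{ where }g>V,\qquad\lambda=\lambda_-\ \text{ elsewhere.} \tag{16}$$

In particular $0\le G\le1$. Applying (12) to the level sets of $G$ gives

$$\mathrm E\,h\le\mathrm E\,G(A(0))=\int_0^1\Pr\{G(A(0))>\gamma\}\,d\gamma\le H(h)+\xi, \tag{17}$$

where $H$ is the Choquet integral [16]

$$H(h)=\int_0^1\nu\big(\{a:G(a)>\gamma\}\big)\,d\gamma . \tag{18}$$

One field attains the bounds for all level sets at once. Put $\tilde G(t)=G(-t\bmod P)$. For $t\le0$ choose

$$\lambda(s,t)=\lambda_+\ \text{ if }\tilde G(t)>\tilde G(s),\qquad\lambda(s,t)=\lambda_-\ \text{ otherwise.} \tag{19}$$

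For $s\le0<t<w(-s)$ use (16) with $a=-s$, and elsewhere use any admissible value. Rule (16) makes the first inequality in (17) an equality. Rule (19) favors every set $\{\tilde G>\gamma\}$, so (12) gives $\mathrm E\,h\ge H(h)-\xi$. Applying the same argument to $1-h$ gives the minimum.

**Result 1.** *For every initial state and every admissible demand,*

$$1-H(1-h)-\xi\ \le\ \mathrm E\,h\ \le\ H(h)+\xi . \tag{20}$$

*In equilibrium $\xi=0$, and each limit is attained by a field for which $\lambda$ takes only the values $\lambda_-$ and $\lambda_+$.*

## VI. Temperature Distributions

Fix $\theta$ inside the dead-band. A device has $T(t)\ge\theta$ exactly when it has a reset in $[t-u(\theta),\,t+v(\theta)]$. To see this, note that a device at temperature $T$ was last reset at least $u(T)$ earlier, with equality if it is off. It will next be reset at least $v(T)$ later, with equality if it is on. Therefore

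$$T(t)\ge\theta\iff A\big(t+v(\theta)\big)\le c(\theta). \tag{21}$$

By (12), the exact equilibrium limits of $\Pr\{T\ge\theta\}$ are $F_\pm(c(\theta))$.

For uniform rates a schedule suffices to reach these limits. Let $B=[0,d]+P\mathbb Z$ with $0<d<P$. Up to translation by $P$, there are two kinds of pairs in (9):

- A pair entering $B$ has $s\in(d-P,0)$ and $t\in[0,d]$, so $\varphi s+\bar\varphi t\in(-\varphi(P-d),\,\bar\varphi d)$.
- A pair leaving $B$ has $s\in[0,d]$ and $t\in(d,P)$, so $\varphi s+\bar\varphi t\in(\bar\varphi d,\,P-\varphi(P-d))$.

These two ranges are disjoint modulo $P$. By (6), the square wave

$$\eta(t)=\eta_+\ \text{ on }\big(-\varphi(P-d),\ \bar\varphi d\big)+P\mathbb Z,\qquad\eta(t)=\eta_-\ \text{ elsewhere} \tag{22}$$

favors $B$. Exchanging its two levels favors the complement. We take $d=c(\theta)$ and observe at $t=u(\theta)=\bar\varphi d$.

**Result 2.** *The exact equilibrium limits of $\Pr\{T\ge\theta\}$ are $F_-(c(\theta))$ and $F_+(c(\theta))$. For uniform rates, with $u=u(\theta)$,*

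$$\frac{1-e^{-\eta_-u}}{1-e^{-\eta_-u-\eta_+(t_{off}-u)}}\ \le\ \Pr\{T\ge\theta\}\ \le\ \frac{1-e^{-\eta_+u}}{1-e^{-\eta_+u-\eta_-(t_{off}-u)}}, \tag{23}$$

*and each limit is attained once per period by a square-wave schedule.*

When $\eta_-=\eta_+$, both sides of (23) become the distribution in (3).

The reset description also gives exact transients. Let the rates be uniform, and define

$$\theta^*=T_{\max}+T_{\min}-\theta,\qquad\tau(\theta)=u(\theta)+v(\theta^*).$$

Suppose $\eta$ is constant on $[t_0,t]$, where $t=t_0+\tau(\theta)$. We may keep all coefficients constant after $t$, since this does not affect $T(t)$. Then $T(t)<\theta$ exactly when there is no reset in

$$I=[\,t_0+v(\theta^*),\ t_0+P-u(\theta^*)\,],$$

an interval of length $c(\theta)$.

A device with $T(t_0)\le\theta^*$ has its next reset in $I$. A device with $T(t_0)>\theta^*$ has a reset, possibly fictitious, in $(t_0-u(\theta^*),\,t_0+v(\theta^*))$. For the latter device no regular reset is due in $I$, and the hazard is $\lambda$ throughout $I$. It avoids a reset in $I$ with probability $e^{-\lambda c(\theta)}=e^{-\eta u(\theta)}$. Writing $C(\theta,t)=\Pr\{T(t)<\theta\}$, we obtain for densities solving (1)

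$$C(\theta,t)=e^{-\eta u(\theta)}\big[1-C\big(\theta^*,\,t-\tau(\theta)\big)\big]. \tag{24}$$

Since $\tau(\theta)+\tau(\theta^*)=P$, two applications at constant demand give

$$C(\theta,t+P)-C_\infty(\theta)=e^{-\eta t_{off}}\big[C(\theta,t)-C_\infty(\theta)\big], \tag{25}$$

where $C_\infty$ is the steady value from (3). Every transient thus repeats with period $P$, reduced by exactly $e^{-\eta t_{off}}=e^{-\lambda P}$. In particular, the exponent in (7) cannot be improved.

## VII. Load Diversity

Let $h$ be the indicator of the *on* mode. Then $g=1$, and (15) gives

$$G(a)=1-e^{-\lambda_+w(a)}\ \text{ for }a<t_{off},\qquad G(a)=1\ \text{ for }a\ge t_{off}.$$

This function is nondecreasing, so its level sets are intervals ending at $P$, and (18) becomes $\int G\,dF_-$.

For the indicator of the *off* mode, $G(a)=e^{-\lambda_-w(a)}$ for $a<t_{off}$ and $G(a)=0$ otherwise. This is nonincreasing, and (18) becomes $\int G\,dF_+$. The exact limits of equilibrium diversity are therefore

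$$D_\pm=1-\int_0^{t_{off}}e^{-\lambda_\pm w(a)}\,dF_\mp(a). \tag{26}$$

We now estimate the peak for uniform rates. Put

$$k=\varphi\eta_+,\qquad\psi=\frac{k}{k+\lambda_-}=\frac{\varphi\eta_+}{\varphi\eta_++\bar\varphi\eta_-},\qquad m=(k+\lambda_-)\,t_{off}=\lambda_+t_{on}+\lambda_-t_{off}. \tag{27}$$

Then $\lambda_+w(a)=ka$ for $a\le t_{off}$. If the age has tail $Q(a)=\Pr\{A\ge a\}$, the mean of the *on*-mode function $G$ is

$$J[Q]=\int_0^{t_{off}}ke^{-ka}Q(a)\,da+e^{-kt_{off}}Q(t_{off}). \tag{28}$$

In particular $D_+=J[1-F_-]$. We compare $1-F_-$ with

$$Q_0(a)=\frac{e^{-\lambda_-a}-e^{-m}}{1-e^{-m}},$$

for which direct integration gives $J[Q_0]=\psi$.

For $a\le t_{off}$ the denominator of $F_-(a)$ lies between $1-e^{-m}$ and 1. Hence

$$0\le1-F_-(a)-Q_0(a)\le\frac{1-e^{-\lambda_-a}}{e^m-1},$$

and the middle expression vanishes at $a=t_{off}$. Substitute $y=(k+\lambda_-)a$ in (28) and use the convexity bound $e^{-\psi y}\le\psi e^{-y}+1-\psi$. This gives

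$$0\le D_+-\psi\le\frac{\psi}{e^m-1}\int_0^m\big(e^{-\psi y}-e^{-y}\big)dy\le\psi(1-\psi)\,\varepsilon(m),\qquad\varepsilon(m)=\frac{m-1+e^{-m}}{e^m-1}. \tag{29}$$

We have $\varepsilon(m)\le m/2$, and $\varepsilon(m)\to0$ as $m\to\infty$. Also $\varepsilon(m)\le1/4$, because $e^m-1-4(m-1+e^{-m})$ vanishes at 0 and has derivative $(e^{m/2}-2e^{-m/2})^2$.

Next we show how much of this peak a schedule can produce. Use (22) with $d=t_{on}$, so that demand is high for $|t|<\varphi\bar\varphi P$ modulo $P$. Let $Q$ be the tail of $A(0)$ in the periodic equilibrium. This schedule favors $B=[0,t_{on}]+P\mathbb Z$, so

$$Q(t_{off})=1-F_-(t_{off})=Q_0(t_{off}).$$

For an age $a<t_{off}$, resets in $(0,w(a))$ correspond to switching times in $(-\varphi a,0)$, where demand is high. Thus $D(0)=J[Q]$.

Fix $a<t_{off}$, and let $x(t)$ be the probability that $R(t)$ lies in $B_a=(-P,-a]+P\mathbb Z$. By periodicity, $x(-P)=x(0)=Q(a)$.

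During $(-P,-a]$ no device leaves $B_a$. A device outside $B_a$ is almost surely outside $B$, so its hazard is $\lambda_+$ until $-t_{off}$ and at least $\lambda_-$ afterward. Hence

$$1-x(-a)\le e^{-m+\lambda_-a}\,\big(1-Q(a)\big).$$

During $(-a,0]$, the switching times that remove a given device from $B_a$ fill an interval of length $\bar\varphi a$ inside $(-P+\varphi\bar\varphi P,\,0)$. Demand is high for at most $\varphi\bar\varphi P$ of that interval. Hence

$$Q(a)\ge e^{-\lambda_-a-\delta}\,x(-a),\qquad\delta=(\lambda_+-\lambda_-)\,t_{on}.$$

Together these give $Q\ge e^{-\delta}\,[\,Q_0-e^{-m}(Q_0-Q)\,]$. Since $Q_0(a)\le e^{-\lambda_-a}$,

$$Q_0(a)-Q(a)\le\frac{(1-e^{-\delta})\,e^{-\lambda_-a}}{1-e^{-m}} .$$

Inserting this in (28) yields $D(0)\ge\psi-(1-e^{-\delta})\psi=e^{-\delta}\psi$.

**Result 3.** *The exact equilibrium limits of diversity over admissible demands are given by (26). For uniform rates,*

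$$\psi\le D_+\le\psi+\psi(1-\psi)\,\varepsilon(m),\qquad\varepsilon(m)\le\min\{m/2,\ 1/4\}, \tag{30}$$

*and a square-wave schedule produces a recurring peak of at least $e^{-\delta}\psi$.*

The number $\psi$ has a simple meaning:

$$\frac{\psi}{1-\psi}=\frac{\eta_+}{\eta_-}\cdot\frac{\varphi}{1-\varphi}. \tag{31}$$

If $\eta_\pm\to0$ with their ratio fixed, then $m$ and $\delta$ tend to zero, and the worst peak over schedules tends to $\psi$ rather than $\varphi$. Weakening the demand therefore slows the approach to equilibrium without removing the peak. At every demand level, $D_+$ is within $1/16$ of $\psi$.

For a mixed population, the power-weighted averages of the individual $D_\pm$ are the exact limits of the expected load fraction, since each device can be given its own extreme field for the same instant.

## VIII. Demand-Dependent Heating Rates

We return to the full model of [2], with uniform $r_{off}$ and a schedule $\eta(t)\in[\eta_-,\eta_+]$. The heating rate is $b(t)=r_0(1-\kappa\eta(t))$, where $\kappa\eta_+<1$. We compute $\varphi$, $P$, $c$, $\lambda_\pm$, $F_\pm$, $D_\pm$, $\psi$ and $m$ from the reference rate $r_{on}=r_0(1-\kappa\eta_+)$. Put

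$$\omega=\log\frac{1-\kappa\eta_-}{1-\kappa\eta_+},\qquad\Omega=\frac{\omega}{1-e^{-\eta_-t_{off}}}, \tag{32}$$

and write $Y\approx_jZ$ when $|\log(Y/Z)|\le j\omega$.

A cycle now satisfies $r_{off}(\sigma-s)=\int_\sigma^tb$, so

$$\frac{d\sigma}{dt}=\frac{b(t)}{r_{off}+b(\sigma)}\approx_1\bar\varphi . \tag{33}$$

The reset hazard thus lies in $[e^{-\omega}\lambda_-,\,e^{\omega}\lambda_+]$, and the coupling of Section IV again gives a unique equilibrium. We work in that equilibrium.

The regular reset following $s$ is at $M(s)$, where $\int_{s+t_{off}}^{M(s)}b=T_{\max}-T_{\min}$. Consequently $M'\approx_11$. Every reset is an early reset or an iterate of one under $M$, so a reset at a prescribed instant has probability zero.

For $s<t<M(s)$, let $\Psi(s,t)$ be the probability of no reset in $(s,t]$. This event occurs exactly when there is a reset in $(M^{-1}(t),s]$ and no early reset in $(s,t]$. Hence

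$$\Psi(s,t)=e^{-z}\big[1-\Psi(M^{-1}(t),s)\big]\quad\text{for some }z\text{ with }\ \frac{z}{t-s}\in[e^{-\omega}\lambda_-,\,e^{\omega}\lambda_+]. \tag{34}$$

Suppose that, for some $d\in(0,P)$,

$$t-s\approx_1d,\qquad s-M^{-1}(t)\approx_2P-d. \tag{35}$$

Set $s_0=t$, $s_1=s$, $s_{j+2}=M^{-1}(s_j)$ and $\Psi_j=\Psi(s_{j+1},s_j)$. Let $d_j=d$ for even $j$ and $d_j=P-d$ for odd $j$. By induction, $s_j-s_{j+1}\approx_{j+1}d_j$. Therefore

$$\Psi_j=e^{-z_j}(1-\Psi_{j+1}),\qquad z_j\approx_{j+2}z_j^0\ \text{ for some }z_j^0\in[\lambda_-d_j,\ \lambda_+d_j].$$

Let $\Psi_j^0\in[0,1]$ solve the same recursion with exponents $z_j^0$. The solution exists and is unique because $z_j^0+z_{j+1}^0\ge\lambda_-P=\eta_-t_{off}$. The value $\Psi_0^0$ decreases in the even-indexed exponents and increases in the odd-indexed ones. Inserting their extreme values gives

$$1-F_+(d)\le\Psi_0^0\le1-F_-(d).$$

To compare the two recursions, let $\hat z_j=\max(z_j,z_j^0)$. Since $|de^{-z}/d\log z|=ze^{-z}\le1-e^{-z}$,

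$$|\Psi_j-\Psi_j^0|\le(j+2)\,\omega\,(1-e^{-\hat z_j})+e^{-\hat z_j}\,|\Psi_{j+1}-\Psi_{j+1}^0|.$$

With $p_j=\exp(-\sum_{i<j}\hat z_i)$, iteration and summation by parts give

$$|\Psi_0-\Psi_0^0|\le\omega\sum_{j\ge0}(j+2)(p_j-p_{j+1})=\omega\Big(1+\sum_{j\ge0}p_j\Big)\le\omega\Big(1+\frac{2}{1-e^{-\eta_-t_{off}}}\Big)\le3\Omega. \tag{36}$$

For temperature, take $s=-u(\theta)$ and define $t$ by $\int_0^tb=T_{\max}-\theta$. The argument for (21) gives $\Pr\{T(0)<\theta\}=\Psi(s,t)$. Integrating (33) over $\sigma\in(s,0)$ and over $\sigma\in(0,s+t_{off})$ gives $t-s\approx_1c(\theta)$ and $M(s)-t\approx_1P-c(\theta)$. So (35) holds with $d=c(\theta)$, and (23) holds to within $3\Omega$.

For diversity, take $s=-a$ and $t=0$, with $0<a\le t_{off}$. A full heating period has length $\approx_1t_{on}$, so (35) holds with $d=a$. The age tail therefore satisfies

$$1-F_+(a)-3\Omega\le Q(a)\le1-F_-(a)+3\Omega.$$

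A device of age $a<t_{off}$ did not switch on before the time $\sigma_a$ defined by $r_{off}(\sigma_a+a)=\int_{\sigma_a}^0b$, and $-\sigma_a\approx_1\varphi a$. It is on at time 0 with probability $1-\exp(-\int_{\sigma_a}^0\eta)$. This probability lies between $1-e^{-\varphi\eta_-a}-\omega$ and $1-e^{-\varphi\eta_+a}+\omega$. Older devices are on. The weights in (28) sum to one, so using (28) with $k=\varphi\eta_\pm$ places $D$ in $[D_-,D_+]$ to within $3\Omega+\omega\le4\Omega$.

Finally we construct extreme schedules. Identity (24) requires constant coefficients only within its own window, and the heating rate enters only through the window's length. Alternate a window of length $\tau(\theta^*)$ at level $\eta_-$ with a window of length $\tau(\theta)$ at level $\eta_+$, computing each length from its own heating rate. Over one such pair,

$$C\ \mapsto\ e^{-\eta_+u}\big[1-e^{-\eta_-(t_{off}-u)}(1-C)\big].$$

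At the fixed point of this contraction, $1-C$ is exactly the upper limit in (23). Exchanging the levels gives the lower limit.

Now choose $\theta$ with $c(\theta)=t_{on}$. Then $\eta_+u=\psi m$, $\eta_-(t_{off}-u)=(1-\psi)m$, and heating from $T_{\min}$ to $\theta$ takes time $u$ in the high window. Let $t$ be the end of that window. A device that is off at $t-u$ and sees no demand until $t$ almost surely finishes below $\theta$, whether or not it reaches $T_{\min}$. Therefore

$$e^{-\psi m}\big(1-D(t-u)\big)\le C(\theta,t)=\frac{e^{-\psi m}-e^{-m}}{1-e^{-m}},$$

which rearranges to the lower bound below.

**Result 4.** *With heating rate $r_0(1-\kappa\eta(t))$, the equilibrium of every schedule in $[\eta_-,\eta_+]$ satisfies (23) to within $3\Omega$, and*

$$D_--4\Omega\le D(t)\le D_++4\Omega. \tag{37}$$

*Square-wave schedules attain each side of (23) exactly. A square-wave schedule also produces a recurring diversity of at least $(e^{\psi m}-1)/(e^m-1)$.*

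In the example of Section III, $\psi=1/2$, $m=0.32$ and $4\Omega<0.06$. The recurring peak is at least $1/(1+e^{0.16})>0.46$. By (30) and (37), no schedule exceeds $0.50+0.04+0.06=0.60$.

## IX. Conclusion

For fixed thermal rates we have replaced the constant-demand equilibrium by the exact range of equilibria under bounded, time-varying demand. The temperature limits (23) and diversity limits (26) contain the formulas of [2] as the case of equal demand levels. Peak diversity is governed mainly by the ratio of the highest to the lowest demand, through (31), and the constant-demand formula can underestimate it severely.

Two quantities are bounded here but not determined exactly. One is the peak diversity over schedules alone at finite demand, for which Result 3 is exact in the weak-demand limit. The other is the full range under a demand-dependent heating rate, for which Result 4 is informative when $\Omega$ is small. As in [2], demand events are assumed not to lower the temperature abruptly.
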